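\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\title{The minimum-degree conjectures of Bondy and Jung on longest cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a longest cycle of a $k$-connected graph $G$ with $n$ vertices and minimum degree $\delta$. The minimum-degree form of a 1980 conjecture of Bondy says that $G-V(C)$ has no path on $k$ vertices when $\delta\ge (n+k(k-1))/(k+1)$. A companion conjecture of Jung says that $|C|\ge k(\delta-k+2)$ when $G-V(C)$ has a path on $k-1$ vertices. Ma, Ning and Zhao recently proved the first for $n\ge 5k^2+7k$ and the second for $\delta\ge 6k$.

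We prove both conjectures for all values of the parameters, in stronger forms proposed by Nikoghosyan. The main tool is a transfer lemma, which deletes a vertex outside $C$ and passes its neighbors on $C$ to the adjacent vertices without creating a way to lengthen $C$. We also answer two questions of Ma, Ning and Zhao and settle the remaining case of a conjecture of Voss.
\end{abstract}

\section{Introduction}

A large minimum degree forces a longest cycle to leave little of the graph uncovered. By Dirac's theorem~\cite{Dirac}, nothing is left when the graph has $n\ge3$ vertices and minimum degree at least $n/2$. By a theorem of Nash-Williams~\cite{NW}, only isolated vertices are left when the graph is $2$-connected and has minimum degree at least $(n+2)/3$. In 1980, Bondy proposed that these are the first two members of a sequence of theorems indexed by the connectivity.\footnote{Bondy formulated the hypothesis in terms of degree sums of $k+1$ independent vertices. As in~\cite{MNZ}, our subject is the minimum-degree form. We do not prove the degree-sum form; see Subsection~\ref{sec:ore}.}

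\begin{conjecture}[Bondy~\cite{Bondy}]\label{conj:bondy}
If $C$ is a longest cycle of a $k$-connected graph $G$ of order $n$ with $\delta(G)\ge\frac{n+k(k-1)}{k+1}$, then $G-V(C)$ has no path on $k$ vertices.
\end{conjecture}

The degree bound cannot be lowered. For $a\ge2$ and $b\ge1$, let $G_{a,b}$ be the join of $K_a$ with $a+1$ disjoint copies of $K_b$. This graph is $a$-connected and has minimum degree $a+b-1$. Each of its longest cycles has length $a(b+1)$ and misses one copy of $K_b$. For $b\ge k$, the graph $G_{k,b}$ violates the conclusion of Conjecture~\ref{conj:bondy} and satisfies $(k+1)\delta=n+k(k-1)-1$.

The conjecture was known for $k\le3$, and Nikoghosyan proved an analogue that excludes long cycles rather than long paths from $G-V(C)$; see~\cite{Nik14} for an account. The strongest previous result is due to Ma, Ning and Zhao~\cite{MNZ}, who established Conjecture~\ref{conj:bondy} for $n\ge5k^2+7k$. Our first theorem removes the restriction on $n$.

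\begin{theorem}\label{thm:bondy}
Let $k\ge1$, and let $C$ be a longest cycle of a $k$-connected graph $G$ of order $n\ge3$ and minimum degree $\delta\ge\frac{n+k(k-1)}{k+1}$. Then no path in $G-V(C)$ has more than $\min\{k-1,\delta-k\}$ vertices.
\end{theorem}

As in~\cite{MNZ}, this follows from a lower bound on the circumference. Dirac~\cite{Dirac} showed that a non-Hamiltonian $2$-connected graph has a cycle of length at least $2\delta$. Jung suggested the following extension.

\begin{conjecture}[Jung~\cite{Jung}]\label{conj:jung}
If $C$ is a longest cycle of a $k$-connected graph $G$ with minimum degree $\delta$, where $k\ge2$, and $G-V(C)$ has a path on $k-1$ vertices, then $|C|\ge k(\delta-k+2)$.
\end{conjecture}

Conjecture~\ref{conj:jung} was known in three situations: for $k\le6$ (see the references in~\cite{MNZ}), for $\delta\ge6k$~\cite{MNZ}, and when no path in $G-V(C)$ has more than $\delta-k+1$ vertices~\cite{Nik09,Nik14}. We prove it in general.

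\begin{theorem}\label{thm:jung}
Let $k\ge2$, and let $C$ be a longest cycle of a $k$-connected graph $G$ with minimum degree $\delta$. If $G-V(C)$ has a path on $\min\{k-1,\delta-k+1\}$ vertices, then $|C|\ge k(\delta-k+2)$.
\end{theorem}

For all $\delta\ge2k-2$, equality is attained by $G_{k,\delta-k+1}$ and by $G_{\delta-k+2,k-1}$. The minima in Theorems~\ref{thm:bondy} and~\ref{thm:jung} make them slightly stronger than Conjectures~\ref{conj:bondy} and~\ref{conj:jung}. These stronger forms were conjectured by Nikoghosyan~\cite[Conjectures 2 and 5]{Nik14}.

We work in the local setting of~\cite{MNZ}, which goes back to Fan~\cite{Fan}. The proof in~\cite{MNZ} estimates degrees and path lengths inside a fixed component of $G-V(C)$. We instead shrink the component one vertex at a time, by an operation that loses nothing in the estimates. Apart from Menger's theorem and basic facts on blocks and depth-first search, the proof for $k\ge2$ uses only a theorem of Bondy and Jackson.

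Section~\ref{sec:red} states the local theorems and describes the strategy, and Section~\ref{sec:pre} contains notation and standard estimates. Section~\ref{sec:transfer} proves the transfer lemma, and Section~\ref{sec:delete} finds a vertex to which it can be applied. The local theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:conc} treats related results and the problem that remains.

\section{Reduction and proof sketch}\label{sec:red}

Let $C$ be a cycle of a graph $G$ and let $H$ be a component of $G-V(C)$. For distinct $x,y\in V(C)$, an \emph{$(x,H,y)$-path} is a path from $x$ to $y$ with all its internal vertices in $H$. The cycle $C$ is \emph{locally longest with respect to $H$} if, for all such $x$ and $y$, no $(x,H,y)$-path is longer than either arc of $C$ between $x$ and $y$. The component $H$ is \emph{locally $k$-connected to $C$} if each $v\in V(H)$ is joined to $C$ by $k$ paths that are disjoint except for $v$.

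\begin{definition}[\cite{MNZ}]
For $k\ge2$, we call $(G,C,H)$ a {\bf $k$-triple system} if $C$ is locally longest with respect to $H$ and $H$ is locally $k$-connected to $C$.
\end{definition}

Write $p(H)$ for the largest number of vertices in a path of $H$, and put $\delta_G(H):=\min_{v\in V(H)}d_G(v)$. Every $k$-triple system satisfies $\delta_G(H)\ge k$.

\begin{theorem}\label{thm:local-bondy}
Let $(G,C,H)$ be a $k$-triple system and let $\delta$ be an integer with $k\le\delta\le\delta_G(H)$. If $p(H)\ge\min\{k,\delta-k+1\}$, then
\[
|C|+|V(H)|\ge(k+1)\delta-k(k-1)+1.
\]
\end{theorem}

\begin{theorem}\label{thm:local-jung}
Let $(G,C,H)$ be a $k$-triple system and let $\delta$ be an integer with $k\le\delta\le\delta_G(H)$. If $p(H)\ge\min\{k-1,\delta-k+1\}$, then $|C|\ge k(\delta-k+2)$.
\end{theorem}

Taking $\delta=\delta_G(H)$ gives positive answers to both problems posed at the end of~\cite{MNZ}.

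\medskip
\noindent{\bf\underline{Proof of the reductions.}}

\begin{proof}[Proof of Theorems~\ref{thm:bondy} and~\ref{thm:jung} (assuming Theorems~\ref{thm:local-bondy} and~\ref{thm:local-jung})]
For $k=1$, Theorem~\ref{thm:bondy} is Dirac's theorem, so let $k\ge2$. Then $\delta\ge k$ and $|C|\ge\delta+1>k$. Let $H$ be any component of $G-V(C)$. It is locally $k$-connected to $C$ by Menger's theorem. If an $(x,H,y)$-path were longer than an arc of $C$ between $x$ and $y$, substituting it for that arc would give a longer cycle. Hence $(G,C,H)$ is a $k$-triple system.

Theorem~\ref{thm:jung} follows by applying Theorem~\ref{thm:local-jung} to the component containing the given path. If the conclusion of Theorem~\ref{thm:bondy} fails, then some component has $p(H)\ge\min\{k,\delta-k+1\}$. Theorem~\ref{thm:local-bondy} then gives $n>(k+1)\delta-k(k-1)$, contrary to the degree hypothesis.
\end{proof}

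\noindent{\bf\underline{Proof sketch.}}
The main task is Theorem~\ref{thm:local-jung}. Put $d=\delta-k+2$; by symmetry we may assume $k\le d$. There are two situations in which $C$ is easily seen to be long.

In the first, $H$ has a subgraph in which every two vertices are joined by a path of length at least $d-1$. We link this subgraph to $C$ by $k$ disjoint paths and obtain $k$ arcs of length greater than $d$. This is the only direct use of connectivity.

In the second, $H$ has exactly $q$ vertices and a Hamilton path, and each of its vertices has at least $\delta-q+1$ neighbors on $C$. Counting edges gives $|C|\ge(q+1)(\delta-q+1)$, which is at least $kd$ for $k-1\le q\le d-1$.

If the first situation does not occur, we reduce to the second, for a suitable $q$. While $H$ has more than $q$ vertices, we find a vertex $v$ with fewer than $q$ neighbors in $H$ whose deletion leaves $H$ connected and preserves a path on $q$ vertices. This vertex has at least $\delta-q+1$ neighbors on $C$. We delete it, and compensate each of its neighbors $w$ in $H$ by joining $w$ to the \emph{first} vertex of $C$ that is adjacent to $v$ but not to $w$. If there is no such vertex, then $w$ already has enough neighbors on $C$. Choosing the first vertex is what keeps $C$ locally longest.

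\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple. The length $|Q|$ of a path or cycle $Q$ is its number of edges, and $Q[a,b]$ is the subpath of a path $Q$ from $a$ to $b$. For a subgraph $F$ of $G$, let $N_F(v)$ be the set of neighbors of $v$ in $V(F)$, and let $d_F(v):=|N_F(v)|$. If $H$ is a component of $G-V(C)$, then $d_G(v)=d_H(v)+d_C(v)$ for all $v\in V(H)$.

Our first lemma is a special case of a counting inequality in~\cite{MNZ}; compare also~\cite{Nik09}.

\begin{lemma}\label{lem:count}
Let $C$ be locally longest with respect to $H$. Suppose that $H$ has $q$ vertices and a Hamilton path, and that $d_C(v)\ge d\ge2$ for all $v\in V(H)$. Then $|C|\ge(q+1)d$.
\end{lemma}

\begin{proof}
Let $v_1\cdots v_q$ be a Hamilton path of $H$. Let $x_1,\dots,x_t$ be the vertices of $C$ that have a neighbor in $H$, in cyclic order and indexed modulo $t$. Then $t\ge d\ge2$. Let $a_i$ and $b_i$ be the least and greatest $j$ with $x_iv_j\in E(G)$, so that $b_i-a_i+1\ge d_H(x_i)$.

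There are $(x_i,H,x_{i+1})$-paths of lengths $2+|b_{i+1}-a_i|$ and $2+|b_i-a_{i+1}|$. The arc of $C$ from $x_i$ to $x_{i+1}$ is at least as long as each of them, so its length is at least
\[
2+\frac{(b_i-a_i)+(b_{i+1}-a_{i+1})}{2}.
\]
Summing over $i$, we get
\[
|C|\ge\sum_{i=1}^t(b_i-a_i+2)\ge\sum_{i=1}^t d_H(x_i)+t\ge qd+d.\qedhere
\]
\end{proof}

For $\ell\ge1$, a graph is \emph{$\ell$-path-connected} if it has at least two vertices and every two distinct vertices are joined by a path of length at least $\ell$. Such a graph contains a path on $\ell+1$ vertices. The use of highly path-connected subgraphs of $G-V(C)$ goes back to Bondy~\cite{Bondy}, and the next argument is standard.

\begin{lemma}\label{lem:link}
Let $(G,C,H)$ be a $k$-triple system. If $H$ has an $\ell$-path-connected subgraph $B$ with $\ell\ge k-1$, then $|C|\ge k(\ell+2)$.
\end{lemma}

\begin{proof}
We have $|V(B)|\ge k$. Thus any set $S$ of fewer than $k$ vertices misses some $b\in V(B)$, and hence misses one of the $k$ paths from $b$ to $C$. By Menger's theorem there are $k$ disjoint paths from $B$ to $C$, each meeting $B$ only in its first vertex and $C$ only in its last. Their internal vertices lie in $H$.

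The last vertices of these paths divide $C$ into $k$ arcs. Let $x$ and $y$ be the ends of one arc. The two paths ending at $x$ and $y$, joined by a path of length at least $\ell$ in $B$, form an $(x,H,y)$-path of length at least $\ell+2$. So each of the $k$ arcs has length at least $\ell+2$.
\end{proof}

We find path-connected subgraphs with the following theorem.

\begin{theorem}[Bondy and Jackson~\cite{BJ}]\label{thm:BJ}
Let $x,y,z$ be distinct vertices of a $2$-connected graph $B$ of order at least four. If all other vertices of $B$ have degree at least $q$, then $B$ has a path of length at least $q$ from $x$ to $y$.
\end{theorem}

\begin{corollary}\label{cor:block}
Let $q\ge2$, and let $H$ be a connected graph on at least two vertices with no $q$-path-connected subgraph. Then some vertex $v$ that is not a cut-vertex of $H$ has $d_H(v)\le q-1$.
\end{corollary}

\begin{proof}
Suppose not. Let $B$ be an end-block of $H$, and let $b$ be the cut-vertex of $H$ in $B$; if $H=B$, choose $b\in V(B)$ arbitrarily. No vertex of $B-b$ is a cut-vertex of $H$, and each has all its neighbors in $B$. Hence each has degree at least $q$ in $B$. In particular, $B$ has at least $q+1\ge3$ vertices and is $2$-connected.

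If $|V(B)|=3$, then $q=2$ and $B$ is a triangle, which is $2$-path-connected. Otherwise, given distinct $x,y\in V(B)$, choose a third vertex $z$ of $B$ such that $b\in\{x,y,z\}$, and apply Theorem~\ref{thm:BJ}. In both cases $B$ is $q$-path-connected, a contradiction.
\end{proof}

\section{A transfer lemma}\label{sec:transfer}

Suppose that we delete a vertex $v$ of $H$ and restore the degrees of its neighbors by joining them to vertices of $N_C(v)$. A path that uses one new edge can be rerouted through $v$. A path that uses new edges at both ends would seem to need $v$ twice. The rule below ensures that such a path can be traversed in the opposite direction using $v$ only once.

\begin{definition}\label{def:transfer}
Let $H$ be a component of $G-V(C)$, let $v\in V(H)$, and fix a linear order $\prec$ on $V(C)$. For each $w\in N_H(v)$ with $N_C(v)\not\subseteq N_C(w)$, let $\tau(w)$ be the $\prec$-least vertex of $N_C(v)\setminus N_C(w)$. The graph $G_v$ is obtained from $G-v$ by adding all the edges $w\tau(w)$, which we call \emph{new}.
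\end{definition}

If $H-v$ is non-empty and connected, then it is a component of $G_v-V(C)$.

\begin{lemma}\label{lem:transfer}
Let $C$ be locally longest with respect to $H$ in $G$, and let $v\in V(H)$ be such that $H-v$ is non-empty and connected. Then the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every $w\in V(H-v)$ retains in $G_v$ all its neighbors on $C$. Moreover, $d_{G_v}(w)=d_G(w)$ or $N_C(v)\subseteq N_C(w)$.
\item The cycle $C$ is locally longest with respect to $H-v$ in $G_v$.
\end{enumerate}
Here neighborhoods on $C$ are taken in $G$.
\end{lemma}

\begin{proof}
Only edges at $v$ are deleted. A vertex $w\in V(H-v)$ that is not adjacent to $v$ keeps its degree. A neighbor $w$ of $v$ with $N_C(v)\not\subseteq N_C(w)$ loses the edge $wv$ and gains the edge $w\tau(w)$. This proves~(i).

For~(ii), let $R$ be an $(x,H-v,y)$-path in $G_v$. It suffices to find an $(x,H,y)$-path in $G$ of length at least $|R|$. If $R$ has no new edge, take $R$ itself. Otherwise write $R=xw\cdots w'y$, where $w,w'\in V(H-v)$ may coincide. Only $xw$ and $w'y$ can be new.

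Suppose that exactly one of them is new, say $xw$. Then $v$ is adjacent in $G$ to both $x$ and $w$. Replacing the edge $xw$ by $xvw$ gives an $(x,H,y)$-path in $G$ of length $|R|+1$.

Suppose now that both are new, so that $x=\tau(w)$ and $y=\tau(w')$. Since $x\ne y$, we have $w\ne w'$. By symmetry, assume that $x\prec y$. Now $x\in N_C(v)$, while $y$ is the least vertex of $N_C(v)$ that is not adjacent to $w'$ in $G$. Therefore $xw'\in E(G)$. Also $wv,vy\in E(G)$. It follows that
\[
x\,R[w',w]\,v\,y
\]
is an $(x,H,y)$-path in $G$, and its length is $|R|+1$.
\end{proof}

\section{A lemma on deletable vertices}\label{sec:delete}

We want to apply Lemma~\ref{lem:transfer} to a vertex of small degree in $H$ while keeping a long path. Following an idea of~\cite{MNZ}, we look among the leaves of a depth-first search tree that starts along such a path. Recall that every edge of a connected graph joins a vertex to one of its ancestors in such a tree.

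\begin{lemma}\label{lem:delete}
Let $q\ge1$, and let $H$ be a connected graph with $|V(H)|>q$ and $p(H)\ge q$ that has no $q$-path-connected subgraph. Then $H$ has a vertex $v$ such that
\[
d_H(v)\le q-1,\qquad H-v\text{ is connected},\qquad p(H-v)\ge q.
\]
\end{lemma}

\begin{proof}
The graph $H$ has an edge, and an edge is $1$-path-connected, so $q\ge2$. Let $P$ be a path of $H$ on exactly $q$ vertices. Take a depth-first search tree $T$ of $H$ that is rooted at an end of $P$ and begins by traversing $P$. All ancestors of a vertex of $P$ lie on $P$, and $V(P)\ne V(H)$. Hence some vertex $u\notin V(P)$ has no child in $T$. The graph $H-u$ contains $P$, and it is connected because it contains the spanning tree $T-u$. If $d_H(u)\le q-1$, we take $v=u$.

Assume that $d_H(u)\ge q$. All neighbors of $u$ are ancestors of $u$. The edge from $u$ to its neighbor nearest the root, together with the path in $T$ between these two vertices, forms a cycle of length at least $q+1$. Consequently, deleting any one vertex of $H$ leaves a path on $q$ vertices. The vertex given by Corollary~\ref{cor:block} therefore has all three properties.
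\end{proof}

\section{Proofs of Theorems~\ref{thm:local-bondy} and~\ref{thm:local-jung}}\label{sec:proofs}

\subsection{Components without path-connected subgraphs}

The next theorem has no connectivity hypothesis, which matters because the transfer need not preserve local $k$-connectivity. Its degree condition is chosen to survive the transfer.

\begin{theorem}\label{thm:key}
Let $q\ge1$ and $d\ge2$ be integers, and let $C$ be locally longest with respect to a component $H$ of $G-V(C)$. Suppose that $p(H)\ge q$, that $H$ has no $q$-path-connected subgraph, and that every $w\in V(H)$ satisfies
\begin{equation}\label{eq:deg}
d_C(w)\ge d\qquad\text{or}\qquad d_G(w)\ge d+q-1.
\end{equation}
Then $|C|\ge(q+1)d$.
\end{theorem}

\begin{proof}
We fix $q$ and $d$ and use induction on $|V(H)|$. By~\eqref{eq:deg},
\begin{equation}\label{eq:low}
d_C(w)\ge d\quad\text{for every }w\in V(H)\text{ with }d_H(w)\le q-1.
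\end{equation}
If $|V(H)|=q$, then $H$ has a Hamilton path and~\eqref{eq:low} applies to all its vertices. Lemma~\ref{lem:count} gives the result.

Let $|V(H)|>q$, and choose $v$ by Lemma~\ref{lem:delete}. Then $d_C(v)\ge d$ by~\eqref{eq:low}. We check the hypotheses for the graph $G_v$, the cycle $C$ and the component $H-v$. By Lemma~\ref{lem:transfer}(ii), the cycle $C$ is locally longest with respect to $H-v$. We have $p(H-v)\ge q$ by the choice of $v$. Since $H-v$ is a subgraph of $H$, it has no $q$-path-connected subgraph.

It remains to verify~\eqref{eq:deg} in $G_v$ for each $w\in V(H-v)$. By Lemma~\ref{lem:transfer}(i), the vertex $w$ loses no neighbor on $C$, and one of two cases occurs. If $d_{G_v}(w)=d_G(w)$, then the alternative in~\eqref{eq:deg} that held in $G$ still holds in $G_v$. If $N_C(v)\subseteq N_C(w)$, then $w$ has at least $d_C(v)\ge d$ neighbors on $C$. The induction hypothesis now gives $|C|\ge(q+1)d$.
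\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:local-jung}]
Put $d:=\delta-k+2\ge2$. We are given that $\delta_G(H)\ge k+d-2$ and $p(H)\ge\min\{k,d\}-1$, and we must prove that $|C|\ge kd$. These three inequalities are symmetric in $k$ and $d$. If $d<k$, then $(G,C,H)$ is also a $d$-triple system, so we may interchange $k$ and $d$. Thus we assume that $2\le k\le d$ and $p(H)\ge k-1$.

If $H$ has a $(d-1)$-path-connected subgraph, then Lemma~\ref{lem:link} gives $|C|\ge k(d+1)$. So assume that it has none. Let $q$ be the least integer $q\ge k-1$ such that $H$ has no $q$-path-connected subgraph. Then
\[
k-1\le q\le d-1.
\]
We also have $p(H)\ge q$. For $q=k-1$ this is our assumption. For $q\ge k$, the minimality of $q$ gives a $(q-1)$-path-connected subgraph, which contains a path on $q$ vertices.

Put $d':=\delta-q+1=k+d-(q+1)$. Then $d'\ge k\ge2$, and every vertex of $H$ has degree at least $\delta=d'+q-1$ in $G$. Applying Theorem~\ref{thm:key} with $q$ and $d'$, we obtain
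\[
|C|\ge(q+1)d'=kd+(q+1-k)(d-q-1)\ge kd.\qedhere
\]
\end{proof}

The second local theorem follows by using the first with connectivity $k$ or $k+1$. This deduction is adapted from~\cite{MNZ}.

\begin{proof}[Proof of Theorem~\ref{thm:local-bondy}]
Let $h:=|V(H)|$. If $h\ge\delta-k+1$, then Theorem~\ref{thm:local-jung} gives
\[
|C|+h\ge k(\delta-k+2)+\delta-k+1=(k+1)\delta-k(k-1)+1.
\]
Now let $h\le\delta-k$. Then $p(H)<\delta-k+1$, so the hypothesis forces $h\ge p(H)\ge k$. Every vertex of $H$ has at least $\delta-(h-1)\ge k+1$ neighbors on $C$. Hence $(G,C,H)$ is a $(k+1)$-triple system, and $\delta\ge k+1$. Theorem~\ref{thm:local-jung}, with $k+1$ in place of $k$, gives
\[
|C|+h\ge(k+1)(\delta-k+1)+k=(k+1)\delta-k(k-1)+1.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{On two bounds of Nikoghosyan}

Let $C$ be a longest cycle of a graph with minimum degree $\delta$. Nikoghosyan~\cite{Nik09} proved that $|C|\ge(q+1)(\delta-q+1)$ when $q$ is the order of a longest path of $G-V(C)$, and also when $q$ is the length of a longest cycle of $G-V(C)$. Theorem~\ref{thm:key} treats these two bounds and the intermediate values of $q$ together.

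\begin{corollary}
Let $C$ be a longest cycle of a graph $G$ with minimum degree $\delta$, and let $2\le q\le\delta-1$. If some component $H$ of $G-V(C)$ has a path on $q$ vertices but no cycle of length greater than $q$, then $|C|\ge(q+1)(\delta-q+1)$.
\end{corollary}

\begin{proof}
In a $q$-path-connected graph, an edge and a path of length at least $q$ between its ends form a cycle of length greater than $q$. So $H$ has no such subgraph, and Theorem~\ref{thm:key} applies with $d=\delta-q+1$.
\end{proof}

\subsection{On a conjecture of Voss}

Voss~\cite[p.~151]{Voss} conjectured a variant of Conjecture~\ref{conj:jung} in which the path is replaced by a connected subgraph: if $G$ is $k$-connected with $\delta(G)\ge r\ge2k$, and $C$ is a longest cycle such that some component of $G-V(C)$ has at least $k-1$ vertices, then $|C|\ge k(r-k+2)$. This holds for $k\le4$ (see~\cite{Voss}) and was disproved for $k\ge6$ in~\cite{MNZ}. The construction in~\cite{MNZ}, with different parameters, also decides the last case.

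\begin{proposition}
Voss's conjecture is false for $k=5$.
\end{proposition}

\begin{proof}
Let $G$ be the join of $K_{11}$ with the disjoint union of a star $K_{1,3}$ and eleven triangles. Then $G$ is $11$-connected and $\delta(G)=12$. Outside $K_{11}$, a cycle consists of at most eleven paths, each on at most three vertices. So the circumference is at most $44$. This value is attained by a cycle that covers $K_{11}$ and the triangles and leaves the four-vertex star as a component. With $k=5$ and $r=12$, we have $k(r-k+2)=45$.
\end{proof}

\subsection{The degree-sum problem}\label{sec:ore}

We have not been able to prove Bondy's conjecture under its original hypothesis. It is known for $k\le3$ (see~\cite{Nik14}), and to our knowledge it is open for every $k\ge4$.

\begin{problem}[Bondy~\cite{Bondy}]
Let $C$ be a longest cycle of a $k$-connected graph $G$ of order $n$ in which every $k+1$ independent vertices have degree sum at least $n+k(k-1)$. Must $G-V(C)$ be free of paths on $k$ vertices?
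\end{problem}

Our argument uses only the degrees of vertices in $H$. By Theorem~\ref{thm:local-bondy}, any component of $G-V(C)$ with a path on $k$ vertices must contain a vertex of degree less than $(n+k(k-1))/(k+1)$. The degree-sum hypothesis allows such vertices, so a solution will have to use the degrees of vertices outside $H$ as well.

\end{document}
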